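\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf A short proof of the inertial instability of Couette flow with Coriolis force}
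\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Han and Wang proved that Couette flow in $\R^3$ is nonlinearly unstable in the sense of Hadamard for every Coriolis coefficient $f\in(0,1)$. We give a short proof of this theorem, with the same escape time, that uses no spectral theory, no sharp semigroup bound and no bootstrap. A single dilation of a bump function gives an approximate eigenfunction with eigenvalue $\Lambda=\sqrt{f(1-f)}$ and with small gradient. A solution whose initial gradient is small follows the linearized flow, whatever its energy. The resulting initial data are compactly supported, and the instability threshold can be prescribed. Separately, we show by a differential inequality that the norm of the linear semigroup is comparable to $e^{\Lambda t}$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the problem}

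Rotation can destabilize a shear flow. When the rotation opposes the vorticity of the shear and is weaker than it, a displaced fluid parcel is driven further from its original position. This mechanism is called inertial instability. We study it for the Navier--Stokes equations in a rotating frame,
\[
\partial_t\bv+\bv\cdot\nabla\bv+f\be_3\times\bv=\nu\Delta\bv-\nabla p,
\qquad \dv\bv=0,\qquad (x,y,z)\in\R^3,
\]
near the Couette flow $\overline{\bv}=(y,0,0)$, $\overline p=-fy^2/2$. Throughout, $\nu>0$ and $0<f<1$. This is the range in which the Bradshaw--Richardson number $f(f-1)$ is negative.

The perturbations $\bu=\bv-\overline{\bv}$ and $q=p-\overline p$ solve
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t\bu+y\partial_x\bu+B\bu+\bu\cdot\nabla\bu=\nu\Delta\bu-\nabla q,\\
\dv\bu=0,\qquad \bu|_{t=0}=\bu_\ini,
\end{cases}
\qquad
B\bu=\begin{pmatrix}(1-f)u_2\\ fu_1\\ 0\end{pmatrix},
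\end{equation}
with $\bu\to0$ at spatial infinity. The pressure is
\begin{equation}\label{eq:q}
q=-\Delta^{-1}\big((2-f)\partial_xu_2+f\partial_yu_1\big)-\Delta^{-1}\dv(\bu\cdot\nabla\bu).
\end{equation}
We use the same notion of instability as \cite{FHW}.

\begin{definition}\label{def:H}
Couette flow is unstable in the sense of Hadamard if, for some $\sigma,C>0$ and all small $\delta>0$, a solution of \eqref{eq:NS} with $\norm{\bu_\ini}_{H^1}\le\delta$ reaches the level $\norm{\bu(t)}_{L^2}\ge\sigma$ at a time $t\le C\ln\delta^{-1}+C$.
\end{definition}

\subsection{Roadmap and main results}

Let $\PP$ be the Leray projector. After inserting \eqref{eq:q}, the system \eqref{eq:NS} reads
\begin{equation}\label{eq:abs}
\partial_t\bu=\LL\bu-\PP(\bu\cdot\nabla\bu),
\end{equation}
where
\begin{equation}\label{eq:L}
\LL\bu=\nu\Delta\bu-y\partial_x\bu-B\bu+\nabla\Delta^{-1}\big((2-f)\partial_xu_2+f\partial_yu_1\big).
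\end{equation}
Set
\[
\Lambda=\sqrt{f(1-f)}.
\]
The three theorems below contain Theorems 1.1--1.3 of \cite{FHW}, in the same order. The third is the main one, and its proof does not use the first.

\begin{theorem}\label{thm:growth}
The operator $\LL$, with domain $\{\bu\in H^2: y\partial_x\bu\in L^2\}$, generates a $C_0$-semigroup on $[L^2(\R^3)]^3$. There is a constant $M$, depending only on $f$, such that
\[
e^{\Lambda t}\le\norm{e^{t\LL}}_{L^2\to L^2}\le Me^{\Lambda t}\quad(t\ge0),
\qquad
\norm{(\lambda-\LL)^{-1}}_{L^2\to L^2}\le\frac{M}{\operatorname{Re}\lambda-\Lambda}\quad(\operatorname{Re}\lambda>\Lambda).
\]
In particular, the growth bound of the semigroup equals $\Lambda$.
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $T,\epsilon>0$. There is a nonzero, real, divergence-free $\bu_\ini\in C_c^\infty(\R^3)$ such that $\bu(t)=e^{t\LL}\bu_\ini$ satisfies
\begin{enumerate}
\item[\rm(i)] $\norm{\bu(t)-e^{\Lambda t}\bu_\ini}_{L^2}\le\epsilon\norm{\bu_\ini}_{L^2}$ for $0\le t\le T$;
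\item[\rm(ii)] $\norm{\bu_\ini}_{H^m}\le C_m\norm{\bu_\ini}_{L^2}$ for all $m\in\mathbb N$, with $C_m$ independent of $T$ and $\epsilon$.
\end{enumerate}
The field $\bu$ is real and divergence-free. Both $\bu$ and its pressure gradient belong to $C([0,T];H^m)$ for every $m$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $0<f<1$ and $\nu>0$, and fix any $\varepsilon_0>0$ and $L\in(0,1]$. For each $\delta\in(0,\varepsilon_0)$ there is a real, divergence-free $\bu^\delta_\ini\in C_c^\infty(\R^3)$ with $\norm{\bu_\ini^\delta}_{H^1}=\delta$ and with the following properties. The system \eqref{eq:NS} has a unique maximal strong solution
\[
\bu^\delta\in C([0,T^{\max});H^1)\cap L^2_{\mathrm{loc}}([0,T^{\max});H^2)
\]
with this datum. It vanishes at spatial infinity, its pressure satisfies $q^\delta\in C([0,T^{\max});H^1)$, and
\[
T^\delta:=\frac1\Lambda\ln\frac{2\varepsilon_0}{L\delta}<T^{\max},
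\qquad
\norm{\bu^\delta(T^\delta)}_{L^2}>\varepsilon_0 .
\]
In particular, Couette flow is unstable in the sense of Hadamard.
\end{theorem}

In \cite{FHW} this is proved for one small $\varepsilon_0$, one value of $L$, and Schwartz data. As is usual for maximal solutions, we read the time integrability stated there on compact subintervals of $[0,T^{\max})$.

The usual route from linear to nonlinear instability has one small parameter, the amplitude $\delta$. The nonlinear term must then be controlled uniformly up to times of order $\ln\delta^{-1}$, and this is why a nearly sharp semigroup bound is needed. On $\R^3$ there is a second small parameter, the frequency $h$ of the perturbation, and it can be chosen \emph{after} $\delta$ and $T^\delta$. All constants may therefore depend on the time interval in an arbitrary way. Two facts then suffice.
\begin{itemize}
\item Dilating a bump function by $(h^3x,h^2y,hz)$ gives a field $\phi_h$ of unit size for which both $(\LL-\Lambda)\phi_h$ and $\nabla\phi_h$ are $O(h)$ in $L^2$ (Lemma~\ref{lem:mode}).
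\item The $L^2$ norm of $\bu\cdot\nabla\bu$ is controlled by derivatives of $\bu$ alone. Hence, on a fixed time interval, a solution with small $\norm{\nabla\bu_\ini}_{L^2}$ exists and stays within $O(\norm{\nabla\bu_\ini}_{L^2})$ of the linear solution (Lemma~\ref{lem:nonlinear}).
\end{itemize}
So the solution with datum $\delta\phi_h$ equals $\delta e^{\Lambda t}\phi_h+O(h)$ on $[0,T^\delta]$, and Theorem~\ref{thm:main} follows by taking $h$ small.

\subsection{Literature review}

The instability criterion $f(f-1)<0$ goes back to Bradshaw \cite{Bradshaw} and Pedley \cite{Pedley}. Its relation to disturbances that carry no pressure is discussed by Leblanc and Cambon \cite{LC}; see also Sipp and Jacquin \cite{SJ}. On $\mathbb T\times\R\times\mathbb T$, nonlinear stability is known for $f=0$ \cite{BGM,WZ} and for $f\notin[0,1]$ \cite{CDW}.

The closest work is that of Fan, Han and Wang \cite{FHW}, to whom the instability theorem is due. Their proof is the only one we know. It identifies the growth bound of $\LL$ through a resolvent estimate and the Gearhart--Pr\"uss theorem, constructs pseudo-eigenfunctions in Fourier space, and closes with a bootstrap of the kind used in \cite{GS,FPS}. Table~\ref{tab} compares the two arguments.

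\begin{table}[htbp]
\centering
\caption{Ingredients of the proof of nonlinear instability}\label{tab}
\medskip
\begin{tabular}{l|l|l}
\hline
 & \cite{FHW} & this paper\\
\hline
linear upper bound & $C_\varepsilon e^{(\Lambda+\varepsilon)t}$, from the resolvent & any bound on $[0,T]$\\
growing mode & Fourier bumps, then projection & one explicit dilation\\
nonlinear step & local existence and bootstrap & one contraction\\
threshold $\varepsilon_0$ & small & arbitrary\\
\hline
\end{tabular}
\end{table}

Several of our tools are borrowed. The choice of frequencies, small and close to the vertical axis, is already made in \cite{FHW}. Localizing a pointwise instability in a divergence-free wave packet is standard in the short-wave theory \cite{FV,LH}. The sheared Fourier variables are Kelvin's \cite{Kelvin}, and symmetrized unknowns like those in Section~\ref{sec:growth} are used for the stable range in \cite{CDW}. The contraction is that of Fujita and Kato \cite{FK}; for linearly growing background flows see Hieber and Sawada \cite{HS}. Using a free scale to switch off a term on a fixed time interval is familiar from ill-posedness theory, for example \cite{CCT}. Our main observation is that, in this problem, the dilation that removes the viscosity also removes the nonlinearity.

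\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:lin} solves the linear equation on a finite interval and then proves Theorem~\ref{thm:growth}. Section~\ref{sec:mode} constructs $\phi_h$ and proves Theorem~\ref{thm:linear}. Section~\ref{sec:non} proves Theorem~\ref{thm:main}, and the appendix checks the regularity assertions in it. For the main theorem, Section~\ref{sec:growth} can be skipped. No result of \cite{FHW} is used.

\section{Preliminary}\label{sec:pre}

We write $\norm{\cdot}$ for the norm of $L^2(\R^3)$, $\jb{\xi}=(1+|\xi|^2)^{1/2}$, $\norm{\bg}_{\dot H^s}=\norm{|\xi|^s\widehat{\bg}}$, and $L^p_TY=L^p(0,T;Y)$. We take $\norm{\bg}_{H^1}^2=\norm{\bg}^2+\norm{\nabla\bg}^2$. Constants may depend on $f$ and $\nu$ unless we say otherwise.

Let $X_T$ be the Banach space of real, divergence-free fields in $C([0,T];H^1)\cap L^2_TH^2$, with norm
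\[
\norm{\bu}_{X_T}=\norm{\bu}_{L^\infty_TL^2}+[\bu]_T,
\qquad
[\bu]_T=\norm{\nabla\bu}_{L^\infty_TL^2}+\norm{\nabla^2\bu}_{L^2_TL^2}.
\]
A strong solution on $[0,T]$ is an element of $X_T$ that solves \eqref{eq:abs} in the sense of distributions. The Sobolev inequality and interpolation give
\[
\norm{\bu\cdot\nabla\bv}\le\norm{\bu}_{L^6}\norm{\nabla\bv}_{L^3}
\le C_0\norm{\nabla\bu}\,\norm{\nabla\bv}^{1/2}\norm{\nabla^2\bv}^{1/2}.
\]
By H\"older's inequality in time,
\begin{equation}\label{eq:bilinear}
\norm{\bu\cdot\nabla\bv}_{L^2_TL^2}\le C_0T^{1/4}[\bu]_T[\bv]_T .
\end{equation}
Note that the energies $\norm{\bu}$ and $\norm{\bv}$ do not appear on the right.

For divergence-free $\bu\in C_c^\infty$ we have $\dv(y\partial_x\bu+B\bu)=(2-f)\partial_xu_2+f\partial_yu_1$, so that
\begin{equation}\label{eq:LP}
\LL\bu=\PP\big(\nu\Delta\bu-y\partial_x\bu-B\bu\big).
\end{equation}
For general $\bu$, formula \eqref{eq:L} says that $\LL=\nu\Delta-y\partial_x+A(D)$, where
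\begin{equation}\label{eq:A}
A(k)U=-BU+\frac{k}{|k|^2}\big(fk_2U_1+(2-f)k_1U_2\big).
\end{equation}
This symbol satisfies $|A(k)U|\le3|U|$ and $k\cdot A(k)U=k_1U_2$.

\section{The linear analysis}\label{sec:lin}

\subsection{The semigroup on a finite interval}

\begin{lemma}\label{lem:linear}
Let $\bu_\ini\in L^2$ and $\bF\in L^2_TL^2$. The problem
\begin{equation}\label{eq:lin}
\partial_t\bu=\LL\bu+\bF,\qquad\bu(0)=\bu_\ini,
\end{equation}
has exactly one distributional solution $\bu\in C([0,T];L^2)$. If the data are real, or divergence-free, then so is $\bu$. For every $s\in\R$,
\begin{equation}\label{eq:Hs}
\norm{\bu}_{L^\infty_T\dot H^s}+\norm{\jb{D}\bu}_{L^2_T\dot H^s}
\le C_{s,T}\big(\norm{\bu_\ini}_{\dot H^s}+\norm{\jb{D}^{-1}\bF}_{L^2_T\dot H^s}\big),
\end{equation}
with $C_{s,T}$ nondecreasing in $T$. If the right side is finite, then $\bu\in C([0,T];\dot H^s)$.
\end{lemma}

\begin{proof}
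Put $k=k(t,\xi)=(\xi_1,\xi_2-t\xi_1,\xi_3)$. The map $\xi\mapsto k$ preserves measure, and
\begin{equation}\label{eq:compare}
(1+T)^{-1}|\xi|\le|k|\le(1+T)|\xi|\qquad(0\le t\le T).
\end{equation}
In terms of $U(t,\xi)=\widehat{\bu}(t,k)$ and $G(t,\xi)=\widehat{\bF}(t,k)$, equation \eqref{eq:lin} is the family of linear ODEs
\begin{equation}\label{eq:ode}
U'=-\nu|k|^2U+A(k)U+G,\qquad U(0)=\widehat{\bu}_\ini(\xi).
\end{equation}
For almost every $\xi$ this has exactly one solution. With $c=\min\{1,\nu\}(1+T)^{-2}$ we have $1+\nu|k|^2\ge c\jb{\xi}^2$. Pairing \eqref{eq:ode} with $U$ and using Young's inequality, we get
\[
(|U|^2)'+c\jb{\xi}^2|U|^2\le8|U|^2+c^{-1}\jb{\xi}^{-2}|G|^2 .
\]
Gr\"onwall's inequality yields
\[
\sup_{[0,T]}|U|^2+\jb{\xi}^2\int_0^T|U|^2\,dt
\le C_T\Big(|U(0)|^2+\jb{\xi}^{-2}\int_0^T|G|^2\,dt\Big).
\]
Multiply by $|\xi|^{2s}$, integrate in $\xi$ and use \eqref{eq:compare}. This proves \eqref{eq:Hs}. Continuity in time follows from dominated convergence and the strong continuity of the shear $\xi\mapsto k$ on $L^2(|\xi|^{2s}d\xi)$. The case $s=0$ gives the solution in $C([0,T];L^2)$.

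Reality follows from uniqueness, since $\LL$ commutes with complex conjugation. Finally, $k'\cdot U=-k_1U_2$ cancels $k\cdot A(k)U$, so $(k\cdot U)'=-\nu|k|^2\,k\cdot U+k\cdot G$. Hence the divergence-free condition is preserved.
\end{proof}

We denote by $e^{t\LL}\bu_\ini$ the solution with $\bF=0$, and by $\mathcal I\bF$ the solution with $\bu_\ini=0$. The cases $s=0$ and $s=1$ of \eqref{eq:Hs} give a nondecreasing function $K=K(T)$ such that
\begin{equation}\label{eq:K}
[e^{t\LL}\bu_\ini]_T\le K\norm{\nabla\bu_\ini},
\qquad
\norm{\mathcal I\bF}_{X_T}\le K\norm{\bF}_{L^2_TL^2}.
\end{equation}
The size of $K$ will play no role.

\subsection{The growth bound}\label{sec:growth}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
\textbf{Step 1 (the generator).}
By Lemma~\ref{lem:linear}, the operators $e^{t\LL}$ form a $C_0$-semigroup. Its generator acts as $\LL$ in the sense of distributions. Conversely, suppose that $\bg,\LL\bg\in L^2$. The constant function $\bg$ solves \eqref{eq:lin} with $\bF=-\LL\bg$. Duhamel's formula gives $e^{t\LL}\bg-\bg=\int_0^te^{\tau\LL}\LL\bg\,d\tau$, so $\bg$ lies in the domain of the generator. Applying \eqref{eq:Hs} to this constant solution, first with $s=0$ and then with $s=1$, shows that $\bg\in H^2$. Then $y\partial_x\bg\in L^2$ as well, and the domain is as stated.

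\medskip\noindent\textbf{Step 2 (upper bound).}
When $G=0$, the solution of \eqref{eq:ode} is $U=\exp(-\nu\int_0^t|k|^2)\,V$, where $V'=A(k)V$. Put $n=k/|k|$ and
\[
E=f|V_1|^2+(1-f)|V_2|^2,\qquad\text{so that}\qquad 2\Lambda|V_1||V_2|\le E .
\]
From \eqref{eq:A} we compute
\begin{align*}
\tfrac12E'
&=n_1n_2\big(f^2|V_1|^2+(1-f)(2-f)|V_2|^2\big)
+\big(f(2-f)n_1^2-\Lambda^2(2-n_2^2)\big)\operatorname{Re}(V_1\overline{V_2})\\
&\le\Big(2|n_1n_2|+\frac{n_1^2}{2\Lambda}+\Lambda-\frac{\Lambda n_2^2}{2}\Big)E
\le\Big(\Lambda+\frac{5n_1^2}{2\Lambda}\Big)E .
\end{align*}
The last step uses $2|n_1n_2|\le\frac{\Lambda}{2}n_2^2+\frac2\Lambda n_1^2$. For $\xi_1\ne0$,
\[
\int_0^\infty n_1^2\,dt\le\int_{\R}\frac{\xi_1^2\,dt}{\xi_1^2+(\xi_2-t\xi_1)^2}=\pi .
\]
Hence $E(t)\le e^{5\pi/\Lambda}e^{2\Lambda t}E(0)$. Since $|V_3'|\le|V_1|+2|V_2|$, one integration gives $|V(t)|\le Me^{\Lambda t}|V(0)|$ with $M=M(f)$. By Plancherel's theorem, $\norm{e^{t\LL}}_{L^2\to L^2}\le Me^{\Lambda t}$. The resolvent bound follows from $(\lambda-\LL)^{-1}=\int_0^\infty e^{-\lambda t}e^{t\LL}\,dt$.

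\medskip\noindent\textbf{Step 3 (lower bound).}
Let $\epsilon\to0$ in Theorem~\ref{thm:linear}(i). That theorem is proved in the next section from Lemma~\ref{lem:linear} alone.
\end{proof}

\section{The linear instability}\label{sec:mode}

The source of the growth is the unit vector
\begin{equation}\label{eq:e}
\be=(\alpha,\beta,0)=\big(\sqrt{1-f},\,-\sqrt f,\,0\big),\qquad -B\be=\Lambda\be .
\end{equation}
We build a divergence-free field that is almost parallel to $\be$ and on which the other terms of $\LL$ are small.

\begin{lemma}\label{lem:mode}
There are real, divergence-free fields $\phi_h\in C_c^\infty(\R^3)$, $0<h\le1$, such that
\begin{equation}\label{eq:mode}
\norm{\phi_h}_{H^1}=1,\qquad
\norm{\nabla^j\phi_h}\le C_jh^j\quad(j\ge1),\qquad
\norm{(\LL-\Lambda)\phi_h}\le Ch .
\end{equation}
Consequently $\norm{\phi_h}\to1$ as $h\to0$, and for every $T>0$,
\begin{equation}\label{eq:lingrowth}
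\sup_{0\le t\le T}\norm{e^{t\LL}\phi_h-e^{\Lambda t}\phi_h}\le C_Th .
\end{equation}
\end{lemma}

\begin{proof}
The dilation $S_hg(x,y,z)=h^3g(h^3x,h^2y,hz)$ is an isometry of $L^2$, and
\begin{equation}\label{eq:comm}
\partial_xS_h=h^3S_h\partial_x,\quad
\partial_yS_h=h^2S_h\partial_y,\quad
\partial_zS_h=hS_h\partial_z,\quad
y\partial_xS_h=hS_h\,y\partial_x .
\end{equation}
Fix a real $\Psi\in C_c^\infty(\R^3)$ with $\norm{\partial_z\Psi}=1$, and define
\[
\Phi_h=S_h(\partial_z\Psi)\,\be-h\,S_h\big(h\alpha\,\partial_x\Psi+\beta\,\partial_y\Psi\big)\,\be_3 .
\]
By \eqref{eq:comm},
\[
\dv\Phi_h=0,\qquad\norm{\nabla^j\Phi_h}\le C_jh^j,\qquad\norm{y\partial_x\Phi_h}\le Ch .
\]
By \eqref{eq:e}, the matrix $B+\Lambda$ annihilates the first term of $\Phi_h$, so $\norm{(B+\Lambda)\Phi_h}\le Ch$. Now \eqref{eq:LP} gives
\[
\norm{(\LL-\Lambda)\Phi_h}\le\nu\norm{\Delta\Phi_h}+\norm{y\partial_x\Phi_h}+\norm{(B+\Lambda)\Phi_h}\le Ch .
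\]
Since $\be\perp\be_3$, we have $\norm{\Phi_h}_{H^1}\ge\norm{\Phi_h}\ge1$. Thus $\phi_h=\Phi_h/\norm{\Phi_h}_{H^1}$ satisfies \eqref{eq:mode}, and $\norm{\phi_h}^2=1-\norm{\nabla\phi_h}^2\to1$.

The difference in \eqref{eq:lingrowth} solves \eqref{eq:lin} with zero datum and $\bF=e^{\Lambda t}(\LL-\Lambda)\phi_h$. So \eqref{eq:lingrowth} follows from \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $\bu_\ini=\phi_h$, with $h$ so small that $\norm{\phi_h}\ge1/2$ and $C_Th\le\epsilon/2$. Then (i) follows from \eqref{eq:lingrowth}, and (ii) from \eqref{eq:mode}. The remaining properties of $\bu$ come from Lemma~\ref{lem:linear}. The pressure gradient is $-(A(D)+B)\bu$, so it is as regular as $\bu$.
\end{proof}

\section{The nonlinear instability}\label{sec:non}

Let $K=K(T)$ be as in \eqref{eq:K}, and put $\kappa=\kappa(T)=C_0KT^{1/4}$. Note that $\kappa(T)\to0$ as $T\to0$.

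\begin{lemma}\label{lem:nonlinear}
Every real, divergence-free $\bu_\ini\in H^1$ generates a unique maximal strong solution $\bu$ of \eqref{eq:NS}, defined on an interval $[0,T^{\max})$. If $T>0$ and
\begin{equation}\label{eq:small}
8\kappa K\norm{\nabla\bu_\ini}\le1,
\end{equation}
then $T^{\max}>T$ and
\begin{equation}\label{eq:close}
\norm{\bu-e^{t\LL}\bu_\ini}_{X_T}\le K\norm{\nabla\bu_\ini}.
\end{equation}
\end{lemma}

\begin{proof}
Define $Q(\bu,\bv)=-\mathcal I\,\PP(\bu\cdot\nabla\bv)$. By \eqref{eq:bilinear} and \eqref{eq:K}, the map $Q$ sends $X_T\times X_T$ into $X_T$, and
\begin{equation}\label{eq:Q}
\norm{Q(\bu,\bv)}_{X_T}\le\kappa\,[\bu]_T[\bv]_T .
\end{equation}
Put $\bv=e^{t\LL}\bu_\ini\in X_T$ and $\rho=K\norm{\nabla\bu_\ini}$, so that $[\bv]_T\le\rho$. By Lemma~\ref{lem:linear}, a field $\bu=\bv+\bw\in X_T$ is a strong solution with datum $\bu_\ini$ exactly when
\[
\bw=Q(\bv+\bw,\bv+\bw).
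\]
On the ball $\norm{\bw}_{X_T}\le\rho$ we have $[\bv+\bw]_T\le2\rho$. There the right side has norm at most $4\kappa\rho^2$ and Lipschitz constant at most $4\kappa\rho$. Under \eqref{eq:small} we have $4\kappa\rho\le1/2$, so the map is a contraction of the ball. Its fixed point gives a strong solution on $[0,T]$ satisfying \eqref{eq:close}.

For any datum, \eqref{eq:small} holds when $T$ is small. This gives local existence, and it also shows that a solution on $[0,T]$ continues beyond $T$. If $\bu,\tilde\bu\in X_T$ are two solutions with the same datum, then \eqref{eq:Q} gives, for $\tau\le T$,
\[
\norm{\bu-\tilde\bu}_{X_\tau}\le\kappa(\tau)\big([\bu]_T+[\tilde\bu]_T\big)\norm{\bu-\tilde\bu}_{X_\tau}.
\]
They therefore agree on $[0,\tau]$ for small $\tau$. Repeating this step with the same $\tau$, they agree on $[0,T]$. The union of all local solutions is the maximal one.
\end{proof}

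\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta\in(0,\varepsilon_0)$ and $T=T^\delta>0$. Take $\bu^\delta_\ini=\delta\phi_h$, with $h$ to be chosen. By \eqref{eq:mode},
\[
\norm{\bu_\ini^\delta}_{H^1}=\delta,\qquad\norm{\nabla\bu^\delta_\ini}\le C_1\delta h .
\]
So \eqref{eq:small} holds for all small $h$, and then $T^{\max}>T$. Adding \eqref{eq:close} and \eqref{eq:lingrowth}, we obtain
\[
\sup_{0\le t\le T}\norm{\bu^\delta(t)-\delta e^{\Lambda t}\phi_h}\le(KC_1+C_T)\,\delta h .
\]
The constants do not depend on $h$, and $\norm{\phi_h}\to1$. Therefore
\[
\lim_{h\to0}\norm{\bu^\delta(T^\delta)}=\delta e^{\Lambda T^\delta}=\frac{2\varepsilon_0}{L}>\varepsilon_0 ,
\]
and any sufficiently small $h$ gives the required datum. The decay at infinity and the regularity of the pressure hold for every solution with a datum in $C_c^\infty$, by Proposition~\ref{prop:reg}.
\end{proof}

\begin{remark}
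By \eqref{eq:mode}, for any given $m$ we may also require $\norm{\bu^\delta_\ini}_{H^m}\le2\delta$. The instability therefore holds from $H^m$ to $L^2$ for every $m$.
\end{remark}

\begin{remark}
Definition~\ref{def:H} concerns the growth of energy. Our solutions gain energy while remaining spread out, and $\norm{\nabla\bu^\delta(t)}$ stays $O(h)$ up to the escape time. The data of \cite{FHW} also depend on $\delta$ and concentrate at frequency zero as $\delta\to0$. The argument needs arbitrarily long waves. It makes no claim about bounded domains or about growth to a fixed size in $L^\infty$.
\end{remark}

\appendix
\section{Appendix: regularity and pressure}

We use two standard inequalities on $\R^3$. The first is Agmon's inequality $\norm{g}_{L^\infty}^2\le C\norm{g}_{H^1}\norm{g}_{H^2}$. The second is the product estimate $\norm{\bu\otimes\bu}_{H^r}\le C_r\norm{\bu}_{L^\infty}\norm{\bu}_{H^r}$ for $r>0$; see \cite[Chapter 2]{BCD}.

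\begin{proposition}\label{prop:reg}
Let $\bu$ be the maximal strong solution with datum $\bu_\ini\in C_c^\infty$. Then $\bu\in C([0,T^{\max});H^m)$ for every $m$, so $\bu(t)$ vanishes at infinity for each $t$. Moreover, the pressure \eqref{eq:q} belongs to $C([0,T^{\max});H^1)$.
\end{proposition}

\begin{proof}
Fix $T<T^{\max}$. The field $\bu$ solves \eqref{eq:lin} with $\bF=-\PP\dv(\bu\otimes\bu)$, and Agmon's inequality gives $\bu\in L^4_TL^\infty$. Suppose that
\[
\bu\in C([0,T];H^s)\cap L^2_TH^{s+1}
\]
for some $s\ge1$. This is true for $s=1$. Interpolation gives $\bu\in L^4_TH^{s+1/2}$, so $\bF\in L^2_TH^{s-1/2}$ by the product estimate. Lemma~\ref{lem:linear} then gives the same statement with $s+1/2$ in place of $s$. Induction proves the first assertion.

Next, $\bu_\ini\in\dot H^{-1}$, because $\widehat{\bu}_\ini$ is a Schwartz function and $|\xi|^{-2}$ is locally integrable in $\R^3$. Also $\norm{\bF}_{\dot H^{-1}}\le\norm{\bu\otimes\bu}$, which is bounded on $[0,T]$. Lemma~\ref{lem:linear} with $s=-1$ gives $\bu\in C([0,T];\dot H^{-1})$. The first term of \eqref{eq:q} is a multiplier of order $-1$ applied to $\bu\in C([0,T];\dot H^{-1}\cap L^2)$. The second is a bounded multiplier applied to $\bu\otimes\bu\in C([0,T];H^1)$. Both lie in $C([0,T];H^1)$.
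\end{proof}

\end{document}
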